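\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ext}{\mathcal{X}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stability for Yang--Mills--Chern--Simons fields]
{Global Stability and Scattering for Topologically Massive Yang--Mills Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the vacuum of the Yang--Mills--Chern--Simons equations on $(2+1)$ dimensional Minkowski space is asymptotically stable, for every compact gauge group. The curvature decays at the sharp rate $1/t$. The data need not have compact support and may have holonomy at infinity. With no smallness assumption, we show that every solution which decays at the linear rate scatters without a logarithmic phase and is stable, and that such solutions exist with arbitrarily large energy. The proof is gauge covariant. It rests on a weighted energy estimate for a shifted connection, whose rate of growth does not depend on the number of derivatives taken.
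\end{abstract}

\maketitle

\section{Introduction}

In two space dimensions a gauge field can be given a mass without a Higgs field, by adding the Chern--Simons functional to the Yang--Mills action. The result is the topologically massive Yang--Mills (TMYM) theory of Schonfeld \cite{Sch} and Deser--Jackiw--Templeton \cite{DJT}. This paper concerns the long time behavior of its classical solutions.

Give $\mathbb{R}^{1+2}$ the metric $(-1,1,1)$ and the volume form $dt\wedge dx^1\wedge dx^2$, and write $r=|x|$. Let $\mathfrak g$ be the Lie algebra of a compact Lie group. We fix an invariant inner product on $\mathfrak g$, scaled so that $|[a,b]|\leqslant|a||b|$. A $\mathfrak g$-valued one-form $A$ has covariant derivative $D=\partial+[A,\cdot\,]$ and curvature $F=dA+\frac12[A\wedge A]$. The TMYM equation with mass $m\neq0$ is:
\[
 d_A{*F}+mF=0 .
\]
A dilation, and a reflection if necessary, reduce it to $m=1$, which we assume from now on. Define the one-form $G$ by $F=*G$. Since $**=-1$, the field equation and the Bianchi identity become:
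\begin{equation}\label{TMYM}
 d_AG=*G,\qquad d_A{*G}=0 .
\end{equation}
For a space-time tensor, $|\cdot|$ will denote the Euclidean norm of the Cartesian components. The conserved energy is $\frac12\int|G|^2dx$.

Initial data consist of a connection $A$ and an electric field $E_i=F_{0i}$ on $\{t=0\}$ which obey the Gauss law $\dv_AE=F_{12}$. We measure them with the gauge invariant norms:
\[
 \|G\|_N=\sum_{j\leqslant N}\big\|(1+r)^ND^jG(0)\big\|_{L^2(\mathbb{R}^2)},
\]
where time derivatives are computed from the equations. Smooth data which obey the Gauss law and have $\|G\|_N<\infty$ for all $N$ are called \emph{admissible}. Nothing is assumed about the decay of $A$.

As for the Yang--Mills--Higgs \cite{GV} and Maxwell--Chern--Simons--Higgs \cite{CC} equations in the plane, global regularity is not hard (see Proposition \ref{reg}). The question is how the solutions behave as $t\to\infty$. Let $Z$ range over the Poincar\'e generators $\partial_\mu$ and $\Omega_{\mu\nu}=x_\mu\partial_\nu-x_\nu\partial_\mu$. Let $\Lie_Z$ be the covariant Lie derivative, obtained from the usual one by replacing $Z^\mu\partial_\mu$ with $Z^\mu D_\mu$. We call a solution with admissible data \emph{dispersive} if it decays like a linear Klein--Gordon field:
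\begin{equation}\label{disp}
 [G]:=\sup_{t\geqslant0,\ x}\ (1+t+r)\Big(|G|+\sum_Z|\Lie_ZG|\Big)<\infty .
\end{equation}
The finiteness of $[G]$ is unaffected by gauge transformations and by moving the origin.

The closest earlier work is that of Chae and Oh \cite{CO}. They proved $1/t$ decay for the Chern--Simons--Higgs and Chern--Simons--Dirac equations with general gauge group, for small data whose matter field is compactly supported. In those models the gauge field does not propagate, and its curvature is quadratic in the matter field. The same is true in the work of Oh and Pusateri \cite{OP} on the Chern--Simons--Schr\"odinger equation, and in that of Wei and Yang \cite{WY} on large Chern--Simons--Higgs fields with a defocusing potential. For the abelian Higgs model in the plane, see Tsutsumi \cite{T} for the stability of the vacuum and \cite{LPPSS} for that of the vortex. We know of no decay theorem for the non-abelian system \eqref{TMYM}, even for small data with compactly supported curvature.

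Two features of \eqref{TMYM} stand in the way. The first is that the curvature is itself the radiation field. It decays only like $1/t$, so commuting a boost through the equation produces a coefficient of size $t|F|\sim1$. This is a full power of $t$ worse than in \cite{CO}. Nor can one simply fix a gauge and quote the theory of quadratic Klein--Gordon equations \cite{ST,OTT,DFX}. The connection generally has holonomy at infinity, and then it is not $o(1/r)$ in any gauge (Remark \ref{hol}). We therefore subtract from $A$ the part responsible for the slow decay of $F$, and differentiate with the connection:
\[
 \hat A=A-G ,
\]
whose curvature is quadratic in $G$. Shifts of this kind are known in the physics literature as field redefinitions of the action \cite{L,AST}.

The second is that a quadratic term with a $1/t$ coefficient survives the shift. It allows higher order energies to grow like a power of $t$, and for large solutions this power is large. We show that the power depends only on the amplitude of the solution, and not on the number of derivatives. All the other commutator terms gain a factor of $1/t$ from the Gauss law. Interpolation against a very high norm then makes the growth of any fixed norm as slow as we please, and no normal form is needed.

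To state the results, write $t=\tau\cosh\rho$ and $r=\tau\sinh\rho$ inside the forward light cone. The metric becomes $-d\tau^2+\tau^2h$, where $(\HH,h)$ is the hyperbolic plane. We regard forms on $\HH$ as forms on the cone. In an oriented orthonormal frame on a surface, let $J$ be the rotation of one-forms given by $(J\psi)_1=\psi_2$ and $(J\psi)_2=-\psi_1$.

\begin{thm}[Global stability of the vacuum]\label{small}
There are constants $N$, $\epsilon_0>0$ and $C$, depending only on $\mathfrak g$, such that admissible data with $\|G\|_N\leqslant\epsilon_0$ launch a global dispersive solution of \eqref{TMYM}, and:
\[
 [G]\leqslant C\|G\|_N .
\]
\end{thm}

\begin{thm}[Scattering and stability for solutions of any size]\label{large}\

\noindent{\rm(a)} Given a dispersive solution, there are a smooth connection $a$ and a smooth $\mathfrak g$-valued one-form $\Psi$ on $\HH$, with:
\begin{equation}\label{moment}
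 F_a=\tfrac12[\Psi\wedge\Psi]
\end{equation}
and $|\Psi|_h\leqslant C_ne^{-n\rho}$ for all $n$, such that in a gauge where $A_\tau=G_\tau$:
\begin{equation}\label{asym}
 \big|G-e^{\tau J}\Psi\big|+\big|A-a-e^{\tau J}\Psi\big|\leqslant C(t+r)^{-2}\qquad\text{for }\tau\geqslant2 .
\end{equation}
In the rest of $\{t\geqslant0\}$ one has $|G|\leqslant C_n(1+t+r)^{-n}$ for all $n$. Furthermore:
\begin{equation}\label{enid}
 \int_{\mathbb{R}^2}|G|^2dx=\int_{\HH}|\Psi|_h^2\cosh\rho\ dV_h .
\end{equation}

\noindent{\rm(b)} Let $(A^\nu,E^\nu)$ be admissible data which converge in $C^\infty_{loc}$ to the data of a dispersive solution, and suppose $\sup_\nu\|G^\nu\|_N<\infty$ for each $N$. Then $(A^\nu,E^\nu)$ launches a dispersive solution for all large $\nu$.

\noindent{\rm(c)} Let $(a,\Psi)$ be any smooth solution of \eqref{moment} with $\Psi$ compactly supported, and let $\eta>0$. There is a dispersive solution, with compactly supported initial curvature, whose scattering data $(a',\Psi')$ satisfy $|a'-a|_h+|\Psi'-\Psi|_h\leqslant\eta$ on $\HH$, after a gauge transformation on $\HH$.
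\end{thm}

\begin{rem}
By \eqref{enid}, $\Psi$ vanishes only when $F$ does. Thus the rate $1/t$ is attained by every dispersive solution with non-zero curvature. The phase in \eqref{asym} is the free Klein--Gordon phase, with no logarithmic correction.
\end{rem}

\begin{rem}\label{hol}
Equation \eqref{moment} puts no restriction on $\Psi$. In polar coordinates on $\HH$ it is solved by $a=a_\theta\,d\theta$ with $a_\theta=\int_0^\rho[\Psi_1,\Psi_2]\sinh\rho'\,d\rho'$. Hence (c) and \eqref{enid} give dispersive solutions of arbitrarily large energy, and by (b) these are stable.

The same construction on $\mathbb{R}^2$ turns any compactly supported one-form $\psi$ into admissible data $A=a+\psi$, $E=J\psi$. If $\psi$ has size $\epsilon$, the holonomy around large circles differs from the identity by $\pm\int[\psi_1,\psi_2]dx+O(\epsilon^4)$.
\end{rem}

\begin{rem}
We do not prove that every large solution is dispersive, or that every pair $(a,\Psi)$ is attained exactly. The integer $N$ has not been optimized.
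\end{rem}

\subsection{Outline of the paper}
Section \ref{geom} collects the geometric formulas. Following Psarelli \cite{Ps}, Lindblad--Sterbenz \cite{LS} and \cite{CO}, we estimate only covariant quantities. As in \cite{LS}, we commute with covariant Lie derivatives and obtain Sobolev inequalities from Kato's inequality.

Section \ref{flat} proves global regularity and rapid decay outside a light cone. The linear mechanism behind this decay is due to Klainerman \cite{K2}. Using it to remove a compact support assumption was suggested in \cite{CO}; see also \cite{KWY}.

Section \ref{hyp} contains the main energy estimate, which takes place on the hyperboloids of \cite{K1}. In Section \ref{linf} we recover the sharp decay by integrating along rays, as in \cite{K1,DFX,CO}. The theorems are proved in Section \ref{proofs}, and the Appendix records the interpolation inequalities we use.

\section{Geometric Preliminaries}\label{geom}

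\subsection{The equations in a foliation}
Write the metric as $-d\tau^2+\lambda^2h$. Here either $\tau=t$, $\lambda=1$ and $h$ is Euclidean, or $\lambda=\tau$ and $h$ is hyperbolic. Split $G=\phi\,d\tau+\psi$, where $\psi$ is a $\tau$-dependent one-form on the surface. Norms, indices, $\dv$ and $\curl$ of tensors on the surface refer to $h$. We have $*G=-\lambda^2\phi\,dV_h+d\tau\wedge J\psi$ and $\curl_AJ\psi=-\dv_A\psi$. Therefore $F=*G$ and \eqref{TMYM} are equivalent to the evolution equations:
\begin{equation}\label{evol}
 F_{\tau i}=(J\psi)_i,\qquad D_\tau\psi=J\psi+D\phi,\qquad D_\tau(\lambda^2\phi)=\dv_A\psi,
\end{equation}
together with the constraints:
\begin{equation}\label{constr}
 F_{12}=\curl_A\psi=-\lambda^2\phi .
\end{equation}

In the gauge $A_\tau=0$, \eqref{evol} is a semilinear symmetric hyperbolic system for $(A,\psi,\lambda\phi)$. Along its solutions, $C_1=F_{12}+\lambda^2\phi$ and $C_2=\curl_A\psi+\lambda^2\phi$ satisfy $\partial_\tau C_1=0$ and $\partial_\tau C_2=[C_1,\phi]$. So the constraints propagate.

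We use the standard theory of such systems (see \cite[Chapter 2]{M}). Smooth data have a unique smooth local solution, which obeys finite speed of propagation and depends continuously on the data in $C^\infty_{loc}$. The solution continues in a compact backward cone as long as the unknowns stay bounded there. Since $\partial_\tau A=J\psi$, it is enough that $G$ stay bounded.

\subsection{Lie derivatives}
On forms one has $\Lie_Z=i_Zd_A+d_Ai_Z$, and so:
\[
 \Lie_Zd_A\omega-d_A\Lie_Z\omega=[i_ZF\wedge\omega].
\]
Also, $\Lie_Z$ commutes with $*$, and $\Lie_Zi_YF=i_{[Z,Y]}F+i_Y\Lie_ZF$. For a string $I$ of Poincar\'e generators, set:
\[
 G_I=\Lie_Z^IG,\qquad N_I=(d_AG_I-*G_I,\ d_A{*G_I}),\qquad Q_j=\sum_{|I|\leqslant j}|G_I| .
\]
By induction, the components of $N_I$ are sums of brackets of $i_Y{*G_{I_1}}$ with $G_{I_2}$ or $*G_{I_2}$. Here $Y$ lies in the Poincar\'e algebra and $|I_1|+|I_2|<|I|$. Thus, for $t\geqslant0$ and $|I|\leqslant j$:
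\begin{equation}\label{Nbound}
 |N_I|+|DN_I|\leqslant C_j(1+t+r)\,Q_{[j/2]}\,Q_j .
\end{equation}
If $I$ consists of translations, then so do $I_1$ and $I_2$, and $Y$ is a translation. In that case $|N_I|\leqslant C\sum_{a+b<|I|}|D^aG||D^bG|$.

The field $H=G_I$ satisfies the last two equations of \eqref{evol}, with $\lambda=1$, up to errors bounded by $C|N_I|$. This gives the energy inequality:
\begin{equation}\label{div}
 \Big|\partial_t\tfrac12|H|^2-\partial_i\langle H_0,H_i\rangle\Big|\leqslant C|N_I||H| .
\end{equation}
The flux vector $\langle H_0,H_i\rangle$ has length at most $\frac12|H|^2$. Finally, we have:
\[
 D^\mu D_\mu H_\nu=D^\mu(d_AH)_{\mu\nu}+D_\nu D^\mu H_\mu+[F^\mu{}_\nu,H_\mu].
\]
Substituting $d_AH=*H+O(N_I)$ twice, we obtain:
\begin{equation}\label{KG}
 |D^\mu D_\mu H-H|\leqslant C\big(|N_I|+|DN_I|+|G||H|\big).
\end{equation}

\subsection{The shifted connection}
From now on $\tau$, $\phi$ and $\psi$ refer to the hyperboloidal foliation. Let $\hat D$ and $\hat\Lie$ be the derivatives defined by $\hat A=A-G$. Let $\nabla$ be the derivative which $\hat A$ and $h$ define on $\mathfrak g$-valued tensors on $\HH$, and let $\nabla_\tau=\partial_\tau+[\hat A_\tau,\cdot\,]$. Both are compatible with the inner product. We put $\beta=\tau\phi$.

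\begin{lem}\label{shift}
The curvature of $\hat A$ is $\hat F_{\mu\nu}=[G_\mu,G_\nu]$. In particular:
\begin{equation}\label{hatF}
 \hat F_{\tau i}=\tau^{-1}[\beta,\psi_i],\qquad \hat F_{ij}=[\psi_i,\psi_j].
\end{equation}
Moreover:
\begin{align}
 \nabla_\tau\psi&=J\psi+\tau^{-1}\big(\nabla\beta+2[\psi,\beta]\big),\label{e1}\\
 \nabla_\tau\beta&=\tau^{-1}\big(\nabla^i\psi_i-\beta\big),\label{e2}\\
 \tau\beta&=-(\nabla_1\psi_2-\nabla_2\psi_1)-2[\psi_1,\psi_2].\label{e3}
\end{align}
\end{lem}

\begin{proof}
We have $\hat F=F-d_AG+\frac12[G\wedge G]$, and the first two terms cancel by \eqref{TMYM}. For the rest, substitute $D=\hat D+[G,\cdot\,]$ in \eqref{evol} and \eqref{constr}. There is no quadratic term in \eqref{e2} because $[\psi^i,\psi_i]=0$.
\end{proof}

We shall measure the solution on the hyperboloids by:
\[
 P_j=\sum_{i\leqslant j}|\nabla^i\psi|,\qquad \Lambda(\tau)=\sup_{\HH}P_1,\qquad
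 \En_k(\tau)^2=\sum_{j\leqslant k}\int_{\HH}|\nabla^j\psi|^2+|\nabla^j\beta|^2 .
\]

Let us compare these with Cartesian quantities when $\tau\geqslant1$. A unit vector of $h$ has Cartesian length at most $\tau e^\rho=t+r$. A unit covector of $h$ has Cartesian length at most $C\tau^{-1}e^\rho$, and $|d\tau|\leqslant Ce^\rho$. The second fundamental form of a hyperboloid is $\tau h$. Hence:
\begin{align}
 P_j&\leqslant C(t+r)^{j+1}\sum_{i\leqslant j}|\hat D^iG|,\label{c1}\\
 |\hat D^jG|&\leqslant C\tau^{-1}e^{(j+1)\rho}\sum_{a+i\leqslant j}\big(|\nabla_\tau^a\nabla^i\psi|+|\nabla_\tau^a\nabla^i\beta|\big).\label{c2}
\end{align}
The tensor $\hat D^jG$ is a polynomial without constant term in $G,\dots,D^jG$, and vice versa.

The Lorentz generators $\Omega$ are Killing fields of $h$, with $|\Omega|_h+|\nabla\Omega|_h\leqslant Ce^\rho$. Therefore:
\begin{equation}\label{c3}
 |\hat\Lie_\Omega G|\leqslant C\tau^{-1}e^{2\rho}\big(P_1+|\nabla\beta|\big),\qquad
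 |\hat\Lie_\Omega G-\Lie_\Omega G|\leqslant C(t+r)|G|^2 .
\end{equation}
In the other direction, let $\Omega=c_1\Omega_{01}+c_2\Omega_{02}$. Then $|\Omega|_h^2=|c|^2+\frac12|\nabla\Omega|_h^2$ at each point of $\HH$. So every unit tangent vector is the value of such a field with $|c|\leqslant1$ and $|\nabla\Omega|_h\leqslant\sqrt2$ at that point. It follows that $P_1\leqslant C(t+r)(|G|+\sum_\Omega|\hat\Lie_\Omega G|)$, and so:
\begin{equation}\label{c4}
 \Lambda\leqslant C\big([G]+[G]^2\big).
\end{equation}

\section{Fixed Time Energy Estimates: Regularity and Exterior Decay}\label{flat}

\begin{prop}[Global regularity]\label{reg}
Admissible data launch a smooth solution on all of $\mathbb{R}^{1+2}$, and its energy is conserved. The quantity $e_k(t)=\sum_{j\leqslant k}\|D^jG(t)\|_{L^2}$ obeys $e_k(t)\leqslant Ce_k(0)$, where $C$ depends only on $k$ and on upper bounds for $|t|$ and $e_k(0)$.
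\end{prop}

\begin{proof}
We treat $t\geqslant0$, as the other direction is identical. Take the norms over the sections of the region $\{0\leqslant t\leqslant T,\ r\leqslant R-t\}$ with $R\geqslant T+1$. The flux in \eqref{div} through the lateral boundary has a favorable sign, so $e_0$ does not increase. If $a+b<k$, then \eqref{lady} gives:
\[
 \big\||D^aG||D^bG|\big\|_{L^2}\leqslant C(e_ae_{a+1}e_be_{b+1})^{1/2}\leqslant Ce_{k-1}e_k .
\]
Using \eqref{div} for strings of translations, we get $e_k(t)\leqslant e_k(0)+C_k\int_0^te_{k-1}e_k$. Gronwall's inequality and induction on $k$ give the stated bound, uniformly in $R$. The case $k=2$ and \eqref{sob} bound $G$, so the solution continues. Now let $R\to\infty$. Conservation of energy follows from \eqref{div} with $H=G$, by a cutoff argument.
\end{proof}

For the exterior estimate, let the initial time be $t_0\geqslant2$ and set:
\[
 \Ext=\{t\geqslant t_0,\ r\geqslant t-1\},\qquad
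 w_n=\sum_{j\leqslant n}\|r^nD^jG(t_0)\|_{L^2(r\geqslant t_0-1)} .
\]

\begin{prop}[Rapid decay in the exterior]\label{ext}
There is a $\delta>0$, independent of $t_0$, with the following property. Suppose that $w_{19}\leqslant\delta$ and that all the $w_n$ are finite. Then for all $j$ and $n$:
\begin{equation}\label{X}
 |D^jG|\leqslant C_{j,n}\,r^{-n}\qquad\text{in }\Ext .
\end{equation}
One can take $C_{j,n}=Cw_{n'}$, where $n'$ depends only on $j,n$, and $C$ depends only on $j,n$ and an upper bound for $w_{n'}$.
\end{prop}

\begin{proof}[Proof of estimate \eqref{X}]
Put $q=2+r-t$. In $\Ext$ we have $1\leqslant q\leqslant r$, $|t-r|\leqslant q$ and $t\leqslant2r$. We work in the compact region $\{t_0\leqslant t\leqslant T,\ t-1\leqslant r\leqslant R-t\}$ with $R\geqslant2T$. Its sections are annuli of width at least one, and no constant will depend on $T$ or $R$. Fix $k$, and suppose for the moment that in this region:
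\begin{equation}\label{B}
 Q_{[k/2]}\leqslant Br^{-3}.
\end{equation}

Let $W_{k,n}(t)=\sum_{|I|\leqslant k}\|q^nG_I(t)\|_{L^2}$. Multiply \eqref{div} by $q^{2n}$ and integrate. The boundary terms, and the term in which the weight is differentiated, have favorable signs. By \eqref{Nbound} and \eqref{B} we have $|N_I|\leqslant CBt^{-2}Q_k$. Gronwall's inequality and \eqref{sob} then give:
\begin{equation}\label{W}
 q^nQ_{k-2}\leqslant CW_{k,n}(t)\leqslant Ce^{CB}W_{k,n}(t_0)\leqslant Ce^{CB}w_{k+n}.
\end{equation}

Next we trade derivatives for decay. Let $L=\partial_t+\partial_r$, $\underline L=\partial_t-\partial_r$ and $e=r^{-1}\partial_\theta$. The field $e$ is $r^{-1}$ times the rotation, and:
\[
 L=r^{-1}\Big(\frac{x^i}{r}(t\partial_i+x^i\partial_t)-(t-r)\partial_r\Big).
\]
Hence $|D_Lf|+|D_ef|\leqslant C\frac qr\sum_Z|D_Zf|$ for any $\mathfrak g$-valued function $f$. The inverse metric is $-\frac12(L\otimes\underline L+\underline L\otimes L)+e\otimes e$. After one commutator, every term of $D^\mu D_\mu$ therefore has $L$ or $e$ as its outer derivative. Taking for $f$ the Cartesian components of $DG_I$, we find:
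\[
 |D^\mu D_\mu G_I|\leqslant C\frac qr\,Q_{|I|+2}+C|G||G_I| .
\]
Combining this with \eqref{KG}, \eqref{Nbound} and \eqref{B} gives:
\[
 Q_j\leqslant C(1+B)\frac qr\,Q_{j+2}\qquad\text{for } j\leqslant k-4 .
\]
We apply this $n$ times and use \eqref{W}. For $k\geqslant2n+2$ the result is:
\begin{equation}\label{gain}
 Q_{k-2-2n}\leqslant C(1+B)^ne^{CB}w_{k+n}\,r^{-n}.
\end{equation}

Take first $k=16$, $n=3$ and $B=1$. If $\delta$ is small, then \eqref{B} holds strictly at $t=t_0$ by \eqref{sob}, and \eqref{gain} improves it to $Q_8\leqslant\frac12r^{-3}$. By continuity in $T$, \eqref{B} holds for $k=16$.

If $k\geqslant17$, then $[k/2]\leqslant(k-1)-8$. So \eqref{gain} with $n=3$ at level $k-1$ supplies \eqref{B} at level $k$, with some constant $B$. By induction \eqref{gain} holds for all $k$ and $n$, and this contains \eqref{X}.
\end{proof}

\section{Differentiating the Field Equations: Energy Estimates on Hyperboloids}\label{hyp}

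Call a smooth solution on $\{\tau_0\leqslant\tau\leqslant\tau_1\}$, where $\tau_0\geqslant1$, \emph{localized} if $P_j=O(e^{-n\rho})$ there for all $j$ and $n$. This property justifies the integrations by parts below, and it makes $\Lambda$ continuous.

Since $t-r=\tau e^{-\rho}$, the set $\{t_0\leqslant\tau\leqslant e^\rho\}$ lies in $\Ext$. So by \eqref{c1}, a solution which obeys \eqref{X} is localized whenever $t_0\leqslant\tau_0<\tau_1<\infty$.

The point of the next estimate is that the exponent does not depend on $k$.

\begin{prop}[Main energy estimate]\label{main}
For a localized solution, $\En_0$ is non-increasing. If $\Lambda\leqslant M$ on $[\tau_0,\tau_1]$, then for every $k$ and all $\tau\in[\tau_0,\tau_1]$:
\begin{equation}\label{growth}
 \En_k(\tau)\leqslant C(k,M)\,(\tau/\tau_0)^{M^2}\,\En_k(\tau_0).
\end{equation}
\end{prop}

\begin{proof}[Proof of estimate \eqref{growth}]
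The operator $J$ is skew, and $\langle[\psi_i,\beta],\psi^i\rangle=0$. So \eqref{e1} and \eqref{e2} give:
\[
 \frac12\frac{d}{d\tau}\En_0^2=-\tau^{-1}\int|\beta|^2 .
\]

Now let $1\leqslant l\leqslant k$, $X=\nabla^l\psi$ and $Y=\nabla^l\beta$. We write $T_1\star T_2$ for any sum of contractions of brackets of $T_1$ and $T_2$, with parallel coefficients. The metric $h$ is independent of $\tau$ and has parallel curvature. By \eqref{hatF}, it follows that:
\begin{equation}\label{tcomm}
 [\nabla_\tau,\nabla^l]T=\tau^{-1}\sum_{a+b+c=l-1}\nabla^a\beta\star\nabla^b\psi\star\nabla^cT .
\end{equation}
For the same reason, moving one spatial derivative past $l$ others produces contractions of $\nabla^{l-1}T$, together with terms $\nabla^a\psi\star\nabla^b\psi\star\nabla^cT$ where $a+b+c=l-1$. Applying $\nabla^l$ to \eqref{e1} and \eqref{e2} therefore yields:
\begin{align*}
 \nabla_\tau X_i&=(JX)_i+\tau^{-1}\big(\nabla_iY+2[\psi_i,Y]+R_i\big),\\
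 \nabla_\tau Y&=\tau^{-1}\big(\nabla^iX_i-Y+S+S'\big).
\end{align*}
Here $i$ is the index of $X$ inherited from $\psi$, and schematically:
\begin{align*}
 R&=\sum_{\substack{a+c=l\\ a\geqslant1}}\nabla^a\psi\star\nabla^c\beta+\nabla^{l-1}\beta
   +\sum_{a+b+c=l-1}\nabla^a\psi\star\nabla^b\psi\star\nabla^c\beta,\\
 S&=\nabla^{l-1}\psi+\sum_{a+b+c=l-1}\nabla^a\psi\star\nabla^b\psi\star\nabla^c\psi,\\
 S'&=\sum_{a+b+c=l-1}\nabla^a\beta\star\nabla^b\psi\star\nabla^c\beta .
\end{align*}

Let $U=(\psi,\nabla\psi)$, so that $|U|\leqslant M$. By the Gauss law \eqref{e3}, $\tau\beta$ is a polynomial in $U$ without constant term. We claim that each of:
\[
 \tau R,\qquad \nabla S,\qquad \tau^2S',\qquad \tau\nabla^{l-1}\beta
\]
is a sum of products of derivatives of $U$ whose total order is at most $l-1$. Indeed, after substituting for $\beta$, the only terms in which $l$ derivatives appear are the first sum in $R$ and the terms of $\nabla S$. Each of these contains a factor $\nabla^a\psi$ with $a\geqslant1$, which is a component of $\nabla^{a-1}U$. This proves the claim. The product estimate \eqref{prod} now gives:
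\begin{equation}\label{err}
 \tau\|R\|_{L^2}+\|\nabla S\|_{L^2}+\tau^2\|S'\|_{L^2}+\tau\|\nabla^{l-1}\beta\|_{L^2}\leqslant C(k,M)\,\En_k .
\end{equation}

Pair the two equations with $X$ and $Y$ and integrate over $\HH$. The terms containing $JX$, $\nabla_iY$ and $\nabla^iX_i$ drop out, leaving:
\[
 \frac12\frac{d}{d\tau}\int|X|^2+|Y|^2
 =\frac1\tau\int2\langle[\psi_i,Y],X^i\rangle-|Y|^2+\langle R,X\rangle+\langle S+S',Y\rangle .
\]
The first two terms of the integrand add up to at most:
\[
 2M|X||Y|-|Y|^2\leqslant M^2|X|^2 .
\]
In the term containing $S$ we integrate by parts once, to get:
\[
 \Big|\int\langle S,Y\rangle\Big|\leqslant C\|\nabla S\|_{L^2}\|\nabla^{l-1}\beta\|_{L^2}.
\]
By \eqref{err}, the last three terms then integrate to at most $C(k,M)\tau^{-1}\En_k^2$. Summing over $0\leqslant l\leqslant k$, we arrive at:
\[
 \frac12\frac{d}{d\tau}\En_k^2\leqslant\big(M^2\tau^{-1}+C(k,M)\tau^{-2}\big)\En_k^2 .
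\]
Integrating this inequality gives \eqref{growth}.
\end{proof}

By \eqref{sob} and \eqref{interp} we have $\sup P_j\leqslant C\En_0^{1-\theta}\En_k^\theta$, where $\theta=(j+2)/k\leqslant1$. So if $\Lambda\leqslant M$ on $[\tau_0,\tau_1]$ and $M\geqslant1$, then:
\begin{equation}\label{slow}
 \sup_{\HH}P_j\leqslant C(k,M)\,\En_k(\tau_0)\,(\tau/\tau_0)^{1/8}\qquad\text{provided } k\geqslant8(j+2)M^2 .
\end{equation}

\section{$L^\infty$ Estimates in the Interior}\label{linf}

Use \eqref{e3} to eliminate $\beta$ from \eqref{e1} and \eqref{tcomm}. This shows that:
\[
 \tau^2(\nabla_\tau\nabla^j\psi-J\nabla^j\psi)
\]
is a polynomial in $\psi,\dots,\nabla^{j+2}\psi$, of degree at most four and without constant term. Since $J$ is skew, we obtain the transport inequality:
\begin{equation}\label{ode}
 |\partial_\tau P_j|+\sum_{i\leqslant j}|\nabla_\tau\nabla^i\psi-J\nabla^i\psi|
 \leqslant C_j\,\tau^{-2}P_{j+2}(1+P_{j+2})^3 .
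\end{equation}
It loses two derivatives, but the coefficient $\tau^{-2}$ leaves room for the slow growth in \eqref{slow}.

\begin{prop}[Bootstrap for the amplitude]\label{boot}
Let $M,K\geqslant1$ and $k\geqslant160M^2$. There are constants $T$ and $C$, depending only on $k,M,K$, with the following property. Suppose that a localized solution on $[\tau_0,\tau_1]$ satisfies:
\[
 \tau_0\geqslant T,\qquad \Lambda(\tau_0)\leqslant M,\qquad \En_k(\tau_0)\leqslant K .
\]
Then $\Lambda\leqslant2M$ on $[\tau_0,\tau_1]$, and:
\begin{equation}\label{drift}
 \int_{\tau_0}^{\tau_1}\sup_{\HH}\big(|\nabla_\tau\psi-J\psi|+|\hat F_{\tau\,\cdot}|\big)\,d\tau\leqslant C/\tau_0 .
\end{equation}
\end{prop}

\begin{proof}
Consider the largest interval beginning at $\tau_0$ on which $\Lambda\leqslant2M$. There \eqref{slow} applies with $j=3$ and with $2M$ in place of $M$. It gives $P_3\leqslant C(\tau/\tau_0)^{1/8}$. For $j=1$, the right side of \eqref{ode} is then at most $C\tau^{-2}(\tau/\tau_0)^{1/2}$, whose integral over $[\tau_0,\infty)$ is $2C/\tau_0$.

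Hence $\Lambda\leqslant M+2C/\tau_0$, which is less than $2M$ if $T$ is large. By continuity the interval is all of $[\tau_0,\tau_1]$. The same integration proves \eqref{drift}, because $|\hat F_{\tau\,\cdot}|\leqslant C\tau^{-2}$ by \eqref{hatF} and \eqref{e3}.
\end{proof}

\begin{prop}[Sharp decay]\label{sharp}
Let a smooth solution on $\{t\geqslant t_0\}$ obey \eqref{X}. Suppose that $\Lambda\leqslant M$ on $[\tau_0,\infty)$, for some $\tau_0\geqslant t_0$ and $M\geqslant1$. Then for $\tau\geqslant\tau_0$ and all $j,n$:
\begin{align}
 P_j&\leqslant C'_{j,n}\,e^{-n\rho},\label{Pdec}\\
 |D^jG|+\sum_Z|\Lie_ZG|&\leqslant C'_{j,n}\,\tau^{-1}e^{-n\rho}.\label{Gdec}
\end{align}
Moreover, there is a $k=k(j,n,M)$ with the following property. If $\En_k(\tau_0)$ and the constants in \eqref{X} with indices at most $k$ are bounded by $\epsilon\leqslant1$, then $C'_{j,n}\leqslant C(j,n,M,\tau_0)\,\epsilon$.
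\end{prop}

\begin{proof}[Proof of estimates \eqref{Pdec}--\eqref{Gdec}]
By \eqref{slow}, $P_{j+2}\leqslant C\tau^{1/8}$ for every $j$. So the right side of \eqref{ode} is $O(\tau^{-3/2})$, and $P_j$ is bounded. This is \eqref{Pdec} for $n=0$.

Suppose that \eqref{Pdec} holds for some $n$ and all $j$, and consider a fixed ray. If $e^\rho\leqslant\tau_0$, then the bound for $n+1$ follows from the bound for $n$, at the cost of a factor $\tau_0$. So assume $e^\rho>\tau_0$. The part $\tau_0\leqslant\tau\leqslant e^\rho$ of the ray lies in $\Ext$. There \eqref{X} and \eqref{c1} give $P_j\leqslant Ce^{-(n+1)\rho}$. For $\tau\geqslant e^\rho$, integrating \eqref{ode} gives:
\[
 P_j(\tau)\leqslant P_j(e^\rho)+C\int_{e^\rho}^\infty s^{-2}e^{-n\rho}\,ds\leqslant Ce^{-(n+1)\rho}.
\]
This proves \eqref{Pdec} by induction on $n$.

By \eqref{e1}, \eqref{e3} and \eqref{tcomm}, each of $\nabla_\tau^a\nabla^i\psi$ and $\nabla_\tau^a\nabla^i\beta$ is a polynomial without constant term in the $\nabla^l\psi$, with coefficients that are bounded for $\tau\geqslant1$. So \eqref{Gdec} follows from \eqref{Pdec}, \eqref{c2} and \eqref{c3}.

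For given $j$ and $n$ the argument has finitely many steps and uses finitely many derivatives. Every right side in it vanishes at least linearly with the quantities estimated before it. This gives the last assertion.
\end{proof}

Since $\tau e^\rho=t+r$, estimate \eqref{Gdec} with $n=1$ is the bound required in \eqref{disp}. The part of $\{t\geqslant t_0\}$ which lies neither in $\{\tau\geqslant\tau_0\}$ nor in $\Ext$ is bounded, because $t+r\leqslant\tau_0^2$ there. So the bound in \eqref{disp} holds in all of $\{t\geqslant t_0\}$ under the hypotheses of Proposition \ref{sharp}.

\section{Proofs of the Main Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{small}]
Translate time so that the data are given at $t_0=2$, and write $\epsilon=\|G\|_N$. Let $T$ be the constant of Proposition \ref{boot} for $M=K=1$ and $k=160$, and put $\tau_0=\max(T,2)$. Fix an integer $k'\geqslant160$ as required by the last assertion of Proposition \ref{sharp} for $j=0$, $n=1$ and $M=2$.

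If $N$ is large and $\epsilon$ is small, then Proposition \ref{ext} applies. It bounds any prescribed finite number of the constants in \eqref{X} by $C\epsilon$. On the bounded set $\{t\geqslant2,\ \tau\leqslant\tau_0\}\setminus\Ext$, Proposition \ref{reg} and \eqref{sob} give $|D^jG|\leqslant C\epsilon$ for $j\leqslant N-2$. Hence by \eqref{c1} and \eqref{e3}, for $N$ large enough:
\[
 \Lambda(\tau_0)+\En_{k'}(\tau_0)\leqslant C\epsilon .
\]
Choose $\epsilon_0$ so that $C\epsilon_0\leqslant1$. Proposition \ref{boot} gives $\Lambda\leqslant2$ for all $\tau\geqslant\tau_0$. Then Proposition \ref{sharp} gives:
\[
 |G|+\sum_Z|\Lie_ZG|\leqslant C\epsilon(t+r)^{-1}\qquad\text{for }\tau\geqslant\tau_0 .
\]
The same bound in the rest of $\{t\geqslant2\}$ is contained in the two estimates of the previous paragraph. Translating back changes each $Z$ only by a translation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}\,{\rm(a)}]
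First translate time so that the data are given at a large time $t_0$. Since $w_{19}\leqslant Ct_0^{-1}\|G\|_{20}$, Proposition \ref{ext} applies, and by \eqref{c4} so does Proposition \ref{sharp}. We have $e^{2\rho}=(t+r)/(t-r)$. So \eqref{X} and \eqref{Gdec} together show that every $D^jG$ decays faster than any power of $t+r$ in each region $\{t\geqslant t_0,\ t-r\leqslant C\}$.

Now return to the original coordinates. What we have just shown gives the asserted decay off the set $\{\tau\geqslant2\}$. It also gives \eqref{X} with $t_0=2$. By \eqref{c4} again, \eqref{Pdec} holds for $\tau\geqslant2$.

Parallel transport along rays produces a gauge with $\hat A_\tau=0$, that is, with $A_\tau=G_\tau$. In this gauge $\nabla_\tau=\partial_\tau$ and $\partial_\tau\hat A_i=\hat F_{\tau i}$. By \eqref{ode}, \eqref{hatF}, \eqref{e3} and \eqref{Pdec}:
\[
 |\partial_\tau(e^{-\tau J}\psi)|+|\partial_\tau\hat A|+|\phi|\leqslant C_n\tau^{-2}e^{-n\rho}.
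\]
So $e^{-\tau J}\psi\to\Psi$ and $\hat A\to a$, with errors $O(\tau^{-1}e^{-n\rho})$ in the metric $h$. Passing to Cartesian components with $n=3$, and recalling that $A=\hat A+G$, we get \eqref{asym}.

All the covariant derivatives of $\partial_\tau(e^{-\tau J}\psi)$ and $\partial_\tau\hat A$ are also $O(\tau^{-2})$. In a chart, an ordinary derivative of order $j$ differs from the covariant one by terms which involve at most $j-1$ derivatives of $\hat A$. By induction on $j$, the convergence takes place in $C^\infty_{loc}$. Since $[\psi_1,\psi_2]$ is invariant under the rotations $e^{\tau J}$, \eqref{moment} follows from \eqref{hatF}.

Finally, integrate the conservation law \eqref{div}, with $H=G$, between $\{t=2\}$ and a hyperboloid. By \eqref{X} there is no contribution from infinity, and we obtain:
\[
 \int_{\mathbb{R}^2}|G|^2dx=\int_{\HH}(|\psi|^2+|\beta|^2)\cosh\rho-2\langle\beta,\psi_\rho\rangle\sinh\rho .
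\]
Letting $\tau\to\infty$ and using dominated convergence gives \eqref{enid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}\,{\rm(b)}]
Translate time so that the data are given at $t_0$, chosen so large that $w_{19}\leqslant\delta$ for every $\nu$ and for the limit. Then \eqref{X} holds with constants independent of $\nu$.

For the limiting solution, $\Lambda$ and every $\En_k$ are bounded on $[t_0,\infty)$, by \eqref{c4}, \eqref{Pdec} and \eqref{e3}. Choose in order:
\[
 M>1+\sup_\tau\Lambda,\qquad k\geqslant160M^2,\qquad K>1+\sup_\tau\En_k,\qquad \tau_0=\max\big(T(k,M,K),t_0\big).
\]
In the gauge $A_0=0$ the solutions converge in $C^\infty_{loc}$. On the hyperboloid $\tau=\tau_0$ their tails are uniformly small, by \eqref{X} and \eqref{c1}. So $\Lambda^\nu(\tau_0)\leqslant M$ and $\En_k^\nu(\tau_0)\leqslant K$ for large $\nu$. Propositions \ref{boot} and \ref{sharp} show that these solutions are dispersive.
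\end{proof}

\begin{proof}[Proof of Theorem \ref{large}\,{\rm(c)}]
Let $\Psi$ be supported in $\{\rho\leqslant\rho_0\}$, and let $\tau_0\geqslant e^{\rho_0}$. On the hyperboloid $\tau=\tau_0$ prescribe:
\[
 \psi=e^{\tau_0J}\Psi,\qquad A=a+\psi,\qquad \phi=-\tau_0^{-2}\curl_A\psi .
\]
By \eqref{moment}, the curvature of $A$ on the hyperboloid is $d_a\psi+[\psi\wedge\psi]=d_A\psi$. So the constraints \eqref{constr} hold.

The connection which $\hat A$ induces on this hyperboloid is $a$. Therefore $\Lambda(\tau_0)\leqslant M$ and $\En_k(\tau_0)\leqslant K$, for constants $M$, $k\geqslant160M^2$ and $K$ that are independent of $\tau_0$. Take $\tau_0\geqslant T(k,M,K)$ and solve \eqref{evol} forward. By finite speed of propagation, $G$ vanishes where $t-r<\tau_0e^{-\rho_0}$, and in particular where $t-r<1$. So the solution is localized.

Proposition \ref{boot} and \eqref{e3} bound $\psi$ and $\phi$, so the solution exists for all $\tau\geqslant\tau_0$. Pass to the gauge with $\hat A_\tau=0$ which agrees with the given one at $\tau_0$. By \eqref{drift}, the pair $(\hat A,e^{-\tau J}\psi)$ stays within $C/\tau_0$ of $(a,\Psi)$. We fix $\tau_0$ so that $C/\tau_0\leqslant\eta$.

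It remains to extend the solution to all of space-time. Choose $t_0>\max(2,\frac12(\tau_0^2+1))$, and put $u_0=t_0-\sqrt{t_0^2-\tau_0^2}$, so that $0<u_0<1$. The solution is defined on $\{t\geqslant t_0,\ t-r>u_0\}$, because $\tau>\tau_0$ there. On this set choose the gauge $x^iA_i=0$, by parallel transport from the axis.

In the shell $u_0<t-r<1$ the curvature vanishes, so $A_t$ and $A_\theta$ do not depend on $r$ there. Extend them to all larger $r$, keeping them independent of $r$. The extension is flat, and we obtain a smooth solution on $\{t\geqslant t_0\}$ with $G=0$ in $\Ext$.

Proposition \ref{reg} continues this solution backward, and its curvature at $t=0$ has compact support. It is dispersive by Proposition \ref{sharp}. Up to a gauge transformation on $\HH$, its scattering data are the limit of $(\hat A,e^{-\tau J}\psi)$.
\end{proof}

\section{Appendix}

We record the inequalities used above. They hold for any connection $\nabla$ which is compatible with the inner product, with constants independent of the connection.

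Kato's inequality $\big|d|U|\big|\leqslant|\nabla U|$ transfers first order Sobolev inequalities from functions to sections. In two dimensions it gives:
\begin{align}
 \|U\|_{L^4}^2&\leqslant C\|U\|_{L^2}\big(\|U\|_{L^2}+\|\nabla U\|_{L^2}\big),\label{lady}\\
 \|U\|_{L^\infty}&\leqslant C\big(\|U\|_{L^4}+\|\nabla U\|_{L^4}\big)\leqslant C\sum_{j\leqslant2}\|\nabla^jU\|_{L^2}.\label{sob}
\end{align}
The constants are uniform on $\HH$, on Euclidean discs of radius at least one, and on Euclidean annuli whose inner radius and width are at least one. Estimate \eqref{sob} is local, so one may insert in it any weight which varies by a bounded factor on unit balls.

The next lemma is Hamilton's form \cite[Section 12]{H} of the Gagliardo--Nirenberg inequalities.

\begin{lem}
Let $U$ be a section over $\HH$, all of whose covariant derivatives are $O(e^{-n\rho})$ for every $n$. Then:
\begin{align}
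 \|\nabla^iU\|_{L^2}&\leqslant C\|U\|_{L^2}^{1-i/k}\|\nabla^kU\|_{L^2}^{i/k}, &&0\leqslant i\leqslant k,\label{interp}\\
 \big\||\nabla^{i_1}U|\cdots|\nabla^{i_p}U|\big\|_{L^2}&\leqslant C\|U\|_{L^\infty}^{p-1}\|\nabla^kU\|_{L^2}, &&i_1+\dots+i_p=k.\label{prod}
\end{align}
\end{lem}

\begin{proof}
For $s\geqslant1$, an integration by parts gives:
\[
 \int|\nabla V|^{2s}\leqslant C_s\int|V||\nabla^2V||\nabla V|^{2s-2}.
\]
Take $V=\nabla^{i-1}U$ with $1\leqslant i\leqslant k-1$, and apply H\"older's inequality. With $s=1$ this shows that $f_i=\|\nabla^iU\|_{L^2}$ satisfies $f_i^2\leqslant Cf_{i-1}f_{i+1}$. With $s=k/i$ it shows the same for $f_i=\|\nabla^iU\|_{L^{2k/i}}$.

In either case the sequence is log-convex up to constants, so $f_i\leqslant Cf_0^{1-i/k}f_k^{i/k}$. The first case is \eqref{interp}. The second case and H\"older's inequality give \eqref{prod}.
\end{proof}

\end{document}
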